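\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,natbib,hyperref}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{corollary}{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\epsilon}
\newcommand{\EE}[1]{\mathbb{E}\left[{#1}\right]}
\newcommand{\Ep}[2]{\mathbb{E}_{#1}\left[{#2}\right]}
\newcommand{\PP}[1]{\mathbb{P}\left\{{#1}\right\}}
\newcommand{\Pp}[2]{\mathbb{P}_{#1}\left\{{#2}\right\}}
\newcommand{\Fcal}{\mathcal{F}}
\newcommand{\Mcal}{\mathcal{M}}
\newcommand{\Pcal}{\mathcal{P}}
\newcommand{\Rcal}{\mathcal{R}}
\newcommand{\Ycal}{\mathcal{Y}}
\newcommand{\Zcal}{\mathcal{Z}}
\newcommand{\Ch}{\widehat{C}}
\newcommand{\Nh}{\widehat{N}}
\newcommand{\leb}{\textnormal{leb}}
\newcommand{\len}{\textnormal{len}}
\newcommand{\err}{\textnormal{err}}
\newcommand{\dist}{\textnormal{dist}}
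\newcommand{\Bern}{\textnormal{Bern}}
\newcommand{\Law}{\textnormal{Law}}
\newcommand{\OPT}{\textnormal{OPT}}
\newcommand{\dtv}{\textnormal{d}_{\textnormal{TV}}}
\newcommand{\dkl}{\textnormal{d}_{\textnormal{KL}}}

\title{Which assumptions make inference possible\\ for binary regression?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Without assumptions, a confidence interval for the conditional probability of a binary label cannot shrink as the sample grows. We determine how much any given assumption helps. For an arbitrary class of regression functions, with no restriction on the feature distribution, we find the exact limiting length of the shortest valid confidence interval at every distribution, and we construct one algorithm that attains it everywhere. The answer is the length of the shortest prediction interval for all latent variables that have the correct conditional mean and that the class can interpolate. A finite-sample version determines the required sample size up to a polynomial, with constants that depend on neither the class nor the dimension. As a consequence, valid intervals can shrink throughout the model if and only if the class shatters no uncountable Borel set around one of its own members. The same latent variables give the exact limits of inference on averaged functionals with general responses, and decide which regression hypotheses can be tested.
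\end{abstract}

\section{Introduction}
Let $(X_1,Y_1),\dots,(X_n,Y_n)$ be drawn i.i.d.\ from a distribution $P$ on $\R^d\times\{0,1\}$, and write $\pi_P(x)=\Pp{P}{Y=1\mid X=x}$. We would like an interval $\Ch_n(X_{n+1})$ that contains $\pi_P(X_{n+1})$ at a new feature vector with probability at least $1-\alpha$. \citet{barber} showed that if this guarantee must hold for every $P$, then at any $P$ without point masses the interval must also cover the label $Y_{n+1}$. She calculated the smallest possible expected length, which does not vanish as $n\to\infty$ when the labels are noisy.

An analyst who wants a precise answer must therefore assume something, and needs to know what is enough. A parametric model is enough, and so is a known Lipschitz constant. Between these assumptions and none at all lie shape constraints, noise conditions, bounds on misspecification, and large neural networks. For such models we can try to adapt the hardness argument, which builds a second distribution by resampling from a large sample. When that attempt fails, however, we do not learn whether inference is possible or whether a different obstruction has been missed. We show that there is no other obstruction.

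\subsection{Summary of contributions}
Let $\Fcal$ be any nonempty class of Borel functions $\R^d\to[0,1]$. Let $\Pcal_\Fcal$ consist of all distributions $P$ such that $\pi_P$ agrees $P_X$-almost surely with a member of $\Fcal$. The marginal $P_X$ is unrestricted.

\begin{definition}\label{def:valid}
Fix $\alpha\in(0,1)$. An algorithm $\Ch_n$ is \emph{valid under $\Fcal$} if
\[\Pp{P}{\pi_P(X_{n+1})\in\Ch_n(X_{n+1})}\geq1-\alpha\quad\textnormal{for all }P\in\Pcal_\Fcal.\]
\end{definition}

Our results are expressed through \emph{mimics} of $P$. A mimic is a latent variable $Z\in[0,1]$ with $\EE{Z\mid X}=\pi_P(X)$ such that $\Fcal$ can interpolate i.i.d.\ samples of $(X,Z)$ of every size.
\begin{itemize}
\item {\bf The exact length, for every model.} Let $L_\alpha(\Fcal,P)$ be the smallest expected length of a prediction interval that covers every mimic. No valid algorithm is shorter at $P$, at any sample size (Theorem~\ref{thm:lower}). A single valid algorithm has length converging to $L_\alpha(\Fcal,P)$ at every $P$ (Corollary~\ref{cor:split}). We assume no convexity, smoothness or entropy condition.
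\item {\bf A finite-sample characterization.} Asking only for approximate interpolation of $N$ points gives a quantity $L_{\alpha,N}(\Fcal,P)$. Theorems~\ref{thm:lower} and~\ref{thm:upper} show that, for all $\Fcal,P,n,N$,
\begin{equation}\label{eqn:sandwich}
-\frac{9n}{\alpha\sqrt N}\ \leq\ \inf_{\textnormal{valid }\Ch_n}\Ep{P}{\leb(\Ch_n(X_{n+1}))}-L_{\alpha,N}(\Fcal,P)\ \leq\ \frac{26N\tau_n}{\alpha},
\end{equation}
where $\leb$ denotes length and $\tau_n=\big(\log^2(n+2)/(n+1)\big)^{1/3}$.
\item {\bf A necessary and sufficient assumption.} Valid intervals can shrink at every $P\in\Pcal_\Fcal$ exactly when $\Fcal$ does not shatter an uncountable Borel set at two levels that enclose a member of $\Fcal$ (Theorem~\ref{thm:criterion}).
\item {\bf Other responses and targets.} For responses in a compact space, mimics determine the limits of confidence sets for averaged functionals of the conditional distribution. Against any given alternative, a regression hypothesis is either untestable or can be rejected with probability tending to one, according to whether a mimic exists (Theorem~\ref{thm:general}).
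\end{itemize}

\subsubsection{Conventions}
Intervals are nonempty closed subintervals of $[0,1]$ and may be randomized. When we widen an interval, we intersect the result with $[0,1]$. We write $\mu(h)=\int h\,\mathsf{d}\mu$. The \emph{interpolation error} of $\Fcal$ is
\[D_k(x_{1:k},z_{1:k})=\inf_{f\in\Fcal}\ \max_{i\leq k}|f(x_i)-z_i|.\]
It is continuous in $z_{1:k}$. Our only assumption on $\Fcal$ is that each $D_k$ is Borel measurable. This holds if $\Fcal$ has a countable subset that is dense for pointwise convergence, as do the class of all Borel functions, the monotone Borel functions, and every class of continuous functions.

\subsection{Related work}
\paragraph{Distribution-free hardness results}
The case where $\Fcal$ contains all functions was studied by \citet[Section 5.2]{vovk} and, for nonatomic $P$, solved by \citet{barber}. Later work treats calibration \citep{gupta}, conditional medians \citep{medarametla}, and features with point masses \citep{lee}. Our lower bounds use the sample--resample argument from this literature. The main new content of this paper is the converse.

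The link between that argument and interpolation is due to \citet{muller}, who study lower confidence bounds for the best risk in a class. They show that a nontrivial bound exists if the class cannot interpolate $n$ observations, and does not exist if it can interpolate many more than $n^2$. In classification, \citet{gollakota} characterize testable learning by Rademacher complexity up to a quadratic gap, and \citet{dughmi} study certifiable error rates. The relevant fit in those problems is to labels. In ours it is to unobserved probabilities, which must also average to $\pi_P$, and bounded Rademacher complexity turns out not to be the criterion.

\paragraph{Nonparametric confidence intervals and testability}
For linear functionals over convex classes in Gaussian models, optimal lengths are governed by moduli of continuity \citep{donoho,low,cai}. \citet{aronow} obtain adaptive confidence sets for binary regression over smoothness classes. These results give sharp rates in structured models, which our general bounds do not. For testing, \citet{larsson} complete Le Cam's criterion, which is stated through closed convex hulls of the hypotheses, and \citet{boeken} give topological criteria for tests of finite precision. Theorem~\ref{thm:general} gives a criterion specific to regression models, in terms of one latent variable.

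\paragraph{Shattering and de Finetti theorems}
\citet{talagrand} showed that a bounded class fails to be Glivenko--Cantelli exactly when it shatters almost every sample from some set of positive probability; see also \citet{vanhandel}. Lemma~\ref{lem:lln} and Theorem~\ref{thm:criterion} are in this spirit. Our key lemma adapts the technique of removing dependence by conditioning on a few coordinates \citep{montanari,raghavendra}, which was used for finite de Finetti theorems by \citet{brandao} and \citet{berta}.

\section{Main results: lower bounds}
\subsection{Confidence vs.~prediction of a mimic}
In the next definition, $\mu$ is a distribution of $(X,Z)\in\R^d\times[0,1]$ with $X\sim P_X$.
\begin{definition}\label{def:mimic}
We call $\mu$ \emph{interpolable} if $\mu^{\otimes k}\{D_k=0\}=1$ for every $k$. It is a \emph{mimic} of $P$ if, in addition, $\EE{Z\mid X}=\pi_P(X)$ almost surely. For an integer $N\geq1$, it is an \emph{$N$-mimic} of $P$ if
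\begin{equation}\label{eqn:Nmimic}
\mathbb{E}\big|\EE{Z\mid X}-\pi_P(X)\big|\leq N^{-1/2}\quad\textnormal{and}\quad\mu^{\otimes N}\{D_N\leq N^{-1/2}\}\geq\tfrac12.
\end{equation}
We write $\Mcal_\infty(P)$ for the set of mimics and $\Mcal_N(P)$ for the set of $N$-mimics.
\end{definition}
These sets are nested: $\Mcal_1(P)\supseteq\Mcal_2(P)\supseteq\dots\supseteq\Mcal_\infty(P)$. Every $P\in\Pcal_\Fcal$ has the \emph{trivial} mimic $Z=\pi_P(X)$. A nontrivial mimic describes a part of the label noise that the model could equally well explain as signal.

\begin{theorem}\label{thm:prediction}
Let $\Ch_n$ be valid under $\Fcal$. Draw the training data from any $P$, and independently draw $(X_{n+1},Z_{n+1})\sim\mu$. If $\mu\in\Mcal_N(P)$, then
\[\PP{\dist\big(Z_{n+1},\Ch_n(X_{n+1})\big)\leq 2N^{-1/2}}\geq1-\alpha-5nN^{-1/2}.\]
If $\mu\in\Mcal_\infty(P)$, then $\mathbb{P}\{Z_{n+1}\in\Ch_n(X_{n+1})\}\geq1-\alpha$.
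\end{theorem}
\noindent All proofs are in the Appendix.

\subsection{A lower bound on length}
An \emph{interval rule} $C$ assigns a random interval $C(x)$ to each $x$ through a Markov kernel. It uses no training data, and given $X$ it is drawn independently of $Z$. For $N\in\{1,2,\dots,\infty\}$, define
\[L_{\alpha,N}(\Fcal,P)=\inf_C\Big\{\Ep{P_X}{\leb(C(X))}:\ \Pp{\mu}{Z\notin C(X)}\leq\alpha\textnormal{ for all }\mu\in\Mcal_N(P)\Big\},\]
and put $L_\alpha=L_{\alpha,\infty}$.

\begin{theorem}\label{thm:lower}
Let $\Ch_n$ be valid under $\Fcal$. For every $P$ and every $N\in\{1,2,\dots,\infty\}$,
\[\Ep{P}{\leb(\Ch_n(X_{n+1}))}\geq L_{\alpha,N}(\Fcal,P)-\frac{9n}{\alpha\sqrt N}.\]
In particular, the expected length is at least $L_\alpha(\Fcal,P)$.
\end{theorem}

\subsubsection{Interpreting the lower bound}
Suppose $\Fcal$ contains all Borel functions and $P_X$ is nonatomic. The sampled features are distinct, so every $Z$ with conditional mean $\pi_P(X)$ is a mimic. This includes $Z=Y$. Theorem~\ref{thm:prediction} then becomes Lemma 1 of \citet{barber}, for intervals. Assuming that $\pi_P$ is infinitely differentiable changes nothing, since it leaves every $D_k$ unchanged. If $\Fcal$ can only fit arbitrary values at any $N$ distinct points, as a wide enough neural network can, then the assumption-free bound still holds up to $9n/(\alpha\sqrt N)$.

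\section{Main results: upper bounds}
A valid algorithm must guard against every distribution in $\Pcal_\Fcal$, while Theorem~\ref{thm:lower} considers only those built by resampling from a mimic. We now show that nothing is lost by this restriction.

\subsection{An algorithm for an arbitrary model}\label{sec:algorithm}
Fix a measurable pilot estimate $\widehat\pi:\R^d\to[0,1]$. Its quality will affect the length of the interval but not its coverage. Let $m=n+1$, so that $X_m$ is the test point, and let $G=\{0,\frac1m,\dots,1\}$. Let $p(x)$ be $\widehat\pi(x)$ rounded to the nearest point of $G$, and define
\[\mathbf{p}=(p(X_1),\dots,p(X_m)),\qquad V=\{v\in G^m:D_m(X_{1:m},v)\leq1/m\}.\]
The set $V$ lists the vectors of label probabilities that the model allows, up to rounding.

We choose intervals for all $m$ points together, along with a statistic that certifies their coverage. Let $\gamma=(\gamma_1,\dots,\gamma_m)$ be distributions over intervals $J$ with endpoints in $G$, and write
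\[\len(\gamma)=\frac1m\sum_{i=1}^m\Ep{J\sim\gamma_i}{\leb(J)},\qquad \err(\gamma,v)=\frac1m\sum_{i=1}^m\Pp{J\sim\gamma_i}{v_i\notin J}.\]
For $v\in[0,1]^m$, let $\Bern(v)$ be the law of independent Bernoulli variables with means $v_i$. For $T:\{0,1\}^m\to\R$, let $\overline T(v)$ be its mean under $\Bern(v)$. For each $N=1,\dots,m$, solve the linear program
\begin{equation}\label{eqn:LP}
\begin{aligned}
\OPT_N=\min_{\gamma,T}\quad&\len(\gamma)+\alpha^{-1}\big(\overline T(\mathbf p)-\alpha\big)_+\\
\textnormal{subject to}\quad&\overline T(v)\geq\err(\gamma,v)\quad\textnormal{for all }v\in V,\\
&|T(y)-T(y')|\leq\tfrac{\sqrt N}{m}\|y-y'\|_1\quad\textnormal{for all }y,y'.
\end{aligned}
\end{equation}
The first constraint makes $T$ overestimate the miscoverage on average, whichever member of $\Fcal$ generates the labels. The second makes $T$ concentrate.

The program is feasible (take $J=[0,1]$ and $T=0$), and it depends on the data only through $(V,\mathbf p)$, which takes finitely many values. Fix a solution for each value and average over the $m!$ relabelings of the points. By convexity, this gives a solution $(\gamma_N,T_N)$ that is equivariant under permutations of $X_1,\dots,X_m$.

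Next we use the labels. Let $m_0=\lceil m^{2/3}\rceil$ and $\widetilde Y=(Y_1,\dots,Y_{m-m_0},0,\dots,0)\in\{0,1\}^m$. Define
\[\widehat\alpha_N=T_N(\widetilde Y)+5\sqrt N\tau_n.\]
Let $\Nh$ be the smallest minimizer of $\len(\gamma_N)+\alpha^{-1}(\widehat\alpha_N-\alpha)_+$, and let
\[\widehat q=\frac{(\alpha-2/m)_+}{\max\{\alpha,\widehat\alpha_{\Nh}\}}.\]
With probability $\widehat q$, draw $J\sim\gamma_{\Nh,m}$ and let $\Ch_n(X_{n+1})$ be $J$ widened by $1/m$ on each side. Otherwise, let $\Ch_n(X_{n+1})=[0,1]$.

\begin{theorem}\label{thm:upper}
This algorithm is valid under $\Fcal$. For every $P$ and every integer $N\geq1$, writing $\Delta=\Ep{P_X}{|\widehat\pi(X)-\pi_P(X)|}$,
\[\Ep{P}{\leb(\Ch_n(X_{n+1}))}\leq L_{\alpha,N}(\Fcal,P)+\frac{2\sqrt N\Delta+26N\tau_n}{\alpha}.\]
\end{theorem}
Choosing $\widehat\pi=\pi_P$ for a given $P$ yields an algorithm that is valid over the whole model, and proves the upper bound in~\eqref{eqn:sandwich}. Thus, for fixed $\alpha$ and a fixed tolerance, doing better than $L_{\alpha,N}$ requires on the order of $\sqrt N$ observations, and on the order of $N^3\log^2N$ observations suffice to match it.

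\subsubsection{A key lemma}
If~\eqref{eqn:LP} has no good solution, duality supplies a random vector $Z_{1:m}\in V$ that is poorly covered but produces labels resembling those of the pilot. Its coordinates may depend on each other, and on all the features, in an arbitrary way. The next lemma extracts an i.i.d.\ model from such a vector. We write $\mathrm I$ for mutual information.

\begin{lemma}\label{lem:key}
Let $(X_i,Z_i,U'_i)_{i\leq m}$ be exchangeable, where $Z_i\in G$ and the pairs $(X_i,U'_i)$ are i.i.d.\ with $X_i\sim P_X$. Let $B\in\{0,1\}$ be a symmetric function of $X_{1:m}$, and suppose $N\tau_n\leq\frac14$. Then there is an integer $0\leq t\leq m-N$ with the following property. Let $S=(B,(X_i,Z_i)_{i\leq t})$, and let $\mu_S$ be the law of $(X,Z)$ when $X\sim P_X$ and, given $X=x$, $Z\sim\Law(Z_{t+1}\mid S,X_{t+1}=x)$. Then
\begin{align}
\mathrm I\big((X_{t+1},U'_{t+1});S\big)&\leq4N\tau_n^2,\label{eqn:key1}\\
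\EE{\dkl\Big(\Law\big((X_i,Z_i)_{t<i\leq t+N}\mid S\big)\,\Big\|\,\mu_S^{\otimes N}\Big)}&\leq2N\tau_n.\label{eqn:key2}
\end{align}
\end{lemma}
By~\eqref{eqn:key2}, samples of size $N$ from $\mu_S$ can usually be interpolated. By~\eqref{eqn:key1}, conditioning on $S$ barely changes the law of the pilot's labels, so $\mu_S$ has nearly the right conditional mean. Hence $\mu_S$ is usually an $N$-mimic, and a rule that covers all $N$-mimics must also cover $Z_{1:m}$.

\subsection{Sample splitting and the limiting length}
Let $\Rcal$ be a regression algorithm with values in $[0,1]$, and let $\Delta_{n,P}(\Rcal)$ be its expected $L^1(P_X)$ error when trained on $n$ points. Define $\Ch_n^\Rcal$ by fitting $\widehat\pi$ on $\lfloor n/2\rfloor$ points and running the algorithm above on the rest.

\begin{corollary}\label{cor:split}
For $n\geq2$, the algorithm $\Ch_n^\Rcal$ is valid under $\Fcal$, and for every $P$,
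\[\Ep{P}{\leb(\Ch^\Rcal_n(X_{n+1}))}\leq\inf_{N\geq1}\left\{L_{\alpha,N}(\Fcal,P)+\frac{2\sqrt N\Delta_{\lfloor n/2\rfloor,P}(\Rcal)+26N\tau_{\lceil n/2\rceil}}{\alpha}\right\}.\]
If $\Delta_{n,P}(\Rcal)\to0$, then the expected length converges to $L_\alpha(\Fcal,P)$.
\end{corollary}
There are algorithms $\Rcal$ with $\Delta_{n,P}(\Rcal)\to0$ for every $P$ \citep{stone}. With such a choice, $\Ch_n^\Rcal$ attains the lower bound of Theorem~\ref{thm:lower} at all distributions simultaneously.

\section{Main results: when is inference possible?}
\subsection{A combinatorial criterion}
We say that $\Fcal$ \emph{shatters $A\subseteq\R^d$ at levels $a<b$} if, for all disjoint finite sets $A_-,A_+\subseteq A$, some member of $\Fcal$ is less than $a$ on $A_-$ and greater than $b$ on $A_+$.

\begin{theorem}\label{thm:criterion}
For $\alpha\in(0,\frac12)$, the following are equivalent.
\begin{itemize}
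\item[(i)] There are algorithms $\Ch_n$, valid under $\Fcal$, whose expected length tends to zero at every $P\in\Pcal_\Fcal$.
\item[(ii)] No $P\in\Pcal_\Fcal$ has a nontrivial mimic.
\item[(iii)] There are no $f\in\Fcal$, levels $a<b$, and uncountable Borel set $A$ such that $a<f<b$ on $A$ and $\Fcal$ shatters $A$ at these levels.
\end{itemize}
\end{theorem}
Condition (iii) holds for classes of finite fat-shattering dimension at every scale, and for equicontinuous classes. It is much weaker than either. For example, it permits infinite shattered sets as long as they are countable.

\subsubsection{Examples}
\paragraph{Label noise} Suppose the labels come from an arbitrary classifier and are flipped with a known probability $\eta<\frac12$, so that $\Fcal$ consists of all Borel functions with values in $\{\eta,1-\eta\}$. This class shatters $\R^d$, and is not Glivenko--Cantelli for any nonatomic $P_X$. But shattering requires $\eta<a<b<1-\eta$, and no member takes a value between such levels. Valid intervals can therefore shrink everywhere. If $\eta$ is unknown, the class shatters $\R^d$ at levels $(a,1-a)$ for every $a\in(0,\frac12)$, and (iii) fails.

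\paragraph{Monotonicity} Let $\Fcal$ consist of the coordinatewise nondecreasing Borel functions, with $d\geq2$. The proof of Theorem~\ref{thm:criterion} shows that a nontrivial mimic yields a set of positive probability in which almost every pair of points is shattered, and hence incomparable. A set of positive Lebesgue measure cannot have this property, because it meets the upper orthant of each of its density points in positive measure. So $L_\alpha(\Fcal,P)=0$ whenever $P_X$ has a density.

Now let $H=\{x:\sum_jx_j=0\}$, and let $P_X$ give weight $w\in(0,1)$ to a nonatomic distribution on $H$ and weight $1-w$ to a standard normal distribution. For $a<b$, let $\pi_P$ equal $a$ below $H$, $\frac{a+b}2$ on $H$, and $b$ above $H$. By the preceding argument, every mimic equals $\pi_P(X)$ off $H$, and monotonicity then forces $Z\in[a,b]$ on $H$. Distinct points of $H$ are incomparable, so every such $Z$ with the right conditional mean is a mimic. It follows that
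\[L_\alpha(\Fcal,P)=(b-a)(w-\alpha)_+.\]
For the lower bound, take $Z$ uniform on $[a,b]$ when $X\in H$. For the upper bound, report $[a,b]$ with probability $(1-\alpha/w)_+$ when $X\in H$, and report $\{\pi_P(X)\}$ in all other cases.

\subsection{Other responses and targets}
Now let $Y$ take values in a compact metric space $\Ycal$, and let $\Zcal$ be the compact space of distributions on $\Ycal$ with the Prokhorov metric. A model $\Fcal$ is a class of Borel maps $\R^d\to\Zcal$, and $\Pcal_\Fcal$ consists of the distributions whose conditional law $x\mapsto P_{Y|X=x}$ has a version in $\Fcal$. Define $D_k$ with this metric, and again assume it is Borel. If $\Ycal$ is infinite, assume also that the infimum defining $D_k$ is attained whenever it is zero. A mimic of $P$ is now an interpolable law of $(X,Z)\in\R^d\times\Zcal$ such that drawing $Y\sim Z$ gives $(X,Y)\sim P$.

Fix a Borel function $g:\R^d\times\Zcal\to[0,1]$ that is continuous in its second argument. Our target, and its range over mimics, are
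\[\psi(P)=\Ep{P}{g(X,P_{Y|X})},\qquad\Psi(P)=\{\mu(g):\mu\in\Mcal_\infty(P)\}.\]
Examples of $\psi$ include the Bayes error and the mean squared distance from a fitted model to the true regression function. A confidence set for $\psi$ is valid under $\Fcal$ if it contains $\psi(P)$ with probability at least $1-\alpha$ for all $P\in\Pcal_\Fcal$. Here we allow any closed set, including the empty set.

\begin{theorem}\label{thm:general}
In this setting, the following statements hold.
\begin{itemize}
\item[(a)] For every $n$ and $P$, any valid confidence set contains each given point of $\Psi(P)$ with probability at least $1-\alpha$ under $P$.
\item[(b)] There are valid confidence sets $\widehat\Psi_n$ such that, under every $P$, almost surely each open set containing $\Psi(P)$ contains $\widehat\Psi_n$ for all large $n$.
\item[(c)] If $P$ has a mimic, then every level-$\alpha$ test of the null $\Pcal_\Fcal$ has power at most $\alpha$ against $P$, at every sample size. One sequence of level-$\alpha$ tests has power tending to one against every $P$ that has no mimic.
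\end{itemize}
\end{theorem}
For example, conditional independence of two bounded responses given $X$ is the model in which every $f(x)$ is a product distribution. When $P_X$ is nonatomic, the point mass $Z=\delta_Y$ is a mimic. This recovers the hardness result of \citet{shah}, in the version where the null is not restricted to continuous distributions. Part (c) adds that a further assumption on the conditional laws permits power against $P$ exactly when it eliminates all mimics of $P$.

\section{Discussion}
The sample--resample construction has served as a way to prove that particular problems are hard. When the feature distribution is unrestricted, our results show that it gives the exact large-sample limit under every assumption on the regression function. For binary labels, it also gives the required sample size up to a polynomial.

Three questions remain. First, we have not determined the best exponents in~\eqref{eqn:sandwich}. The examples of \citet{muller} suggest that no single exponent describes all classes. Second, the program~\eqref{eqn:LP} has exponential size, so our upper bound concerns statistical and not computational feasibility. Third, assumptions on $P_X$ can exclude the resampled distributions used in the lower bound, and it would be useful to have a similar characterization for models that restrict both $P_X$ and $\pi_P$.

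\appendix
\section{Additional proofs: lower bounds}
\subsection{Proof of Theorem~\ref{thm:prediction}}
Let $\delta=N^{-1/2}$ and $m=n+1$. We may assume $m\delta\leq1$, since otherwise $5n\delta>1$. Let $\mathcal A$ be the event $\dist(Z_m,\Ch_n(X_m))\leq2\delta$.

First fix a list of $N$ pairs $(x^{(j)},z^{(j)})$ on which $D_N\leq\delta$, and choose $f\in\Fcal$ with $|f(x^{(j)})-z^{(j)}|\leq2\delta$ for all $j$. Sample $(X_i,Z_i)_{i\leq m}$ from the list with replacement, and draw $Y_i\sim\Bern(f(X_i))$. The pairs $(X_i,Y_i)$ are i.i.d.\ from a member of $\Pcal_\Fcal$, so $f(X_m)$ is covered with probability at least $1-\alpha$. Hence $\PP{\mathcal A}\geq1-\alpha$. We change this experiment in four steps, bounding the total variation cost of each.
\begin{enumerate}
\item Draw the $n$ training labels from $\Bern(Z_i)$. This costs at most $2n\delta$. The experiment no longer involves $f$, so no measurable choice of $f$ is needed below.
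\item Sample from the list without replacement. This costs at most $nm/(2N)\leq n\delta/2$.
\item Average over lists drawn from $\mu^{\otimes N}$ conditioned on $\{D_N\leq\delta\}$. This law is exchangeable, and its divergence from $\mu^{\otimes N}$ is at most $\log2$. The sampled pairs follow its $m$-coordinate marginal $Q$. Divergence from a product measure is superadditive over disjoint blocks, so $\lfloor N/m\rfloor\,\dkl(Q\|\mu^{\otimes m})\leq\log2$. By Pinsker's inequality, replacing $Q$ with $\mu^{\otimes m}$ costs at most $\sqrt m\,\delta\leq3n\delta/2$.
\item The training pairs are now i.i.d., are independent of $(X_m,Z_m)\sim\mu$, and have label probability $\Ep{\mu}{Z\mid X}$. By~\eqref{eqn:Nmimic}, drawing them from $P$ costs at most $n\delta$.
\end{enumerate}
The costs sum to $5n\delta$, which proves the first claim. A mimic is an $N$-mimic for all $N$, and intervals are closed, so letting $N\to\infty$ proves the second.

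\subsection{Proof of Theorem~\ref{thm:lower}}
Suppose a rule $C$ has miscoverage at most $\alpha+\eps$ under every $N$-mimic. Replacing its output with $[0,1]$ with probability $\eps/(\alpha+\eps)$ reduces the miscoverage to at most $\alpha$. Therefore
\begin{equation}\label{eqn:repair}
L_{\alpha,N}(\Fcal,P)\leq\EE{\leb(C(X))}+\eps/\alpha.
\end{equation}
Regard $\Ch_n$ as an interval rule whose randomness includes training data from $P$, and widen it by $2N^{-1/2}$ on each side. By Theorem~\ref{thm:prediction}, we can apply~\eqref{eqn:repair} with $\eps=5nN^{-1/2}$. The total loss is $(4+5n/\alpha)N^{-1/2}\leq9n/(\alpha\sqrt N)$. For $N=\infty$, the rule $\Ch_n$ is itself feasible.

\section{Additional proofs: upper bounds}
Write $\ell=\log|G|=\log(m+1)\geq1$ and $\tau=\tau_n=(\ell^2/m)^{1/3}$. In particular $m^{-1}\leq m^{-1/2}\leq m^{-1/3}\leq\tau$.

\subsection{Proof of Lemma~\ref{lem:key}}
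Let $K=\lceil(m\ell)^{1/3}\rceil\leq2(m\ell)^{1/3}$. Since $N\tau\leq\frac14$, we have $KN\leq m/2$. Put $S_s=(B,(X_i,Z_i)_{i\leq s})$ and $W_i=(X_i,U'_i)$, and write $\mathrm H$ for entropy.

The variables $W_{s+1},\dots,W_m$ are independent of each other and of $X_{1:s}$, and each has the same joint law with $S_s$. Hence
\[(m-s)\,\mathrm I(W_{s+1};S_s)\leq\mathrm I(W_{s+1:m};S_s)=\mathrm I(W_{s+1:m};B,Z_{1:s}\mid X_{1:s})\leq(s+1)\ell.\]
For every $s<KN$, it follows that
\begin{equation}\label{eqn:info}
\mathrm I(W_{s+1};S_s)\leq2KN\ell/m\leq4N\tau^2.
\end{equation}

Next let $h_s=\mathrm H(Z_{s+1}\mid X_{s+1},S_s)\in[0,\ell]$. This sequence is nonincreasing, by exchangeability and because conditioning reduces entropy. So some $t\in\{0,N,\dots,(K-1)N\}$ satisfies $h_t-h_{t+N}\leq\ell/K\leq\tau$. For this $t$, \eqref{eqn:info} gives~\eqref{eqn:key1}.

For $s\geq t$, the triple $(S_t,X_{s+1},Z_{s+1})$ has the same law as $(S_t,X_{t+1},Z_{t+1})$. Thus the expected log loss of predicting $Z_{s+1}$ from $X_{s+1}$ with the kernel of $\mu_S$ is $h_t$. By the chain rule, the left side of~\eqref{eqn:key2} equals
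\[\sum_{s=t}^{t+N-1}\big\{\mathrm I(X_{s+1};S_s)+h_t-h_s\big\}\leq4N^2\tau^2+N\tau\leq2N\tau.\]

\subsection{Proof of Theorem~\ref{thm:upper}}
Let $\mathbf Y=(Y_1,\dots,Y_m)$, including the unobserved test label, and let $\boldsymbol\pi=(\pi_P(X_i))_{i\leq m}$. Call the last $m_0$ indices the \emph{block}. We use three facts.
\begin{itemize}
\item[(F1)] Permuting the features within the block preserves the law of $(X_{1:m},\widetilde Y)$. By equivariance, it leaves $\Nh$ and $\widehat q$ unchanged and permutes the $\gamma_{N,i}$.
\item[(F2)] For an exchangeable vector in $[0,1]^m$, the block average exceeds the overall average by more than $\tau$ with probability at most $e^{-2m_0\tau^2}\leq m^{-2}$. This is the inequality of \citet{hoeffding} for sampling without replacement.
\item[(F3)] We have $|T_N(\mathbf Y)-T_N(\widetilde Y)|\leq\sqrt Nm_0/m\leq2\sqrt N\tau$. By coupling, $\overline T_N$ is $(\sqrt N/m)$-Lipschitz in the $\ell_1$ norm. Given $X_{1:m}$, the variable $T_N(\mathbf Y)$ has mean $\overline T_N(\boldsymbol\pi)$. By the Efron--Stein and bounded differences inequalities, its variance is at most $N/m$, and it falls more than $\sqrt N\tau$ below its mean with probability at most $e^{-2m\tau^2}\leq m^{-2}$.
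\end{itemize}

\paragraph{Step 1: coverage}
Let $P\in\Pcal_\Fcal$, and take the version of $\pi_P$ that lies in $\Fcal$. If $\alpha\leq2/m$, the output is always $[0,1]$, so assume $\alpha>2/m$. Let $v$ be $\boldsymbol\pi$ rounded to $G$, so that $v\in V$. Put $e_{N,i}=\Pp{J\sim\gamma_{N,i}}{v_i\notin J}$, and let $\bar e_N$ be its average over the block. The vector $(e_{N,i})_{i\leq m}$ is exchangeable. By (F2), (F3) and a union bound, with probability at least $1-2/m$, all $N\leq m$ satisfy
\[\bar e_N\leq\err(\gamma_N,v)+\tau\leq\overline T_N(v)+\tau\leq\overline T_N(\boldsymbol\pi)+2\sqrt N\tau\leq T_N(\mathbf Y)+3\sqrt N\tau\leq\widehat\alpha_N.\]
If $v_m\in J$, the widened interval contains $\pi_P(X_m)$. By (F1), the miscoverage is therefore at most
\[\EE{\widehat q\,e_{\Nh,m}}=\EE{\widehat q\,\bar e_{\Nh}}\leq\EE{\widehat q\max\{\alpha,\widehat\alpha_{\Nh}\}}+\frac2m=\alpha.\]

\paragraph{Step 2: reduction to the linear program}
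Now let $P$ be arbitrary, fix $N$, and write $\lambda=\sqrt N$. We may assume $N\tau\leq\frac14$, since otherwise the claimed bound exceeds $1$. In particular $N\leq m$.

Apply (F1) and (F2) to the mean interval lengths, with a union bound over the $m$ programs. This shows that $J\sim\gamma_{\Nh,m}$ has expected length at most $\EE{\len(\gamma_{\Nh})}+\tau+1/m$. Widening adds at most $2/m$, and $1-\widehat q\leq\alpha^{-1}\{(\widehat\alpha_{\Nh}-\alpha)_++2/m\}$. By the definition of $\Nh$,
\[\EE{\leb(\Ch_n(X_{n+1}))}\leq\EE{\len(\gamma_N)+\alpha^{-1}(\widehat\alpha_N-\alpha)_+}+6\tau/\alpha.\]
By (F3),
\[\widehat\alpha_N\leq\overline T_N(\mathbf p)+\frac\lambda m\|\mathbf p-\boldsymbol\pi\|_1+|T_N(\mathbf Y)-\overline T_N(\boldsymbol\pi)|+7\lambda\tau,\]
and the two middle terms have expectations at most $\lambda(\Delta+\tau)$ and $\lambda\tau$. Hence
\begin{equation}\label{eqn:toLP}
\EE{\leb(\Ch_n(X_{n+1}))}\leq\EE{\OPT_N}+\lambda(\Delta+15\tau)/\alpha.
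\end{equation}

\paragraph{Step 3: duality}
Take any rule $C$ that is feasible for $L_{\alpha,N}(\Fcal,P)$, and let $C'$ round its endpoints outward to $G$. Put $e(x,z)=\PP{z\notin C'(x)}$, so that $\mu(e)\leq\alpha$ for all $\mu\in\Mcal_N(P)$. Let $\gamma_i$ be the law of $C'(X_i)$ given $X_i$, and let $R$ be the smallest value of $\overline T(\mathbf p)$ over all $T$ that are feasible in~\eqref{eqn:LP} with this $\gamma$. Then
\begin{equation}\label{eqn:toR}
\EE{\OPT_N}\leq\EE{\leb(C(X))}+2\tau+\alpha^{-1}\EE{(R-\alpha)_+}.
\end{equation}

Fix $X_{1:m}$. Adding a constant to $T$ preserves the Lipschitz constraint, so
\[R=\min_T\max_\rho\Big\{\Ep{Z\sim\rho}{\err(\gamma,Z)-\overline T(Z)}+\overline T(\mathbf p)\Big\}.\]
Here $\rho$ ranges over distributions on $V$, and $T$ over $(\lambda/m)$-Lipschitz functions with $T(0)=0$. Both sets are compact and convex, and the objective is affine in each argument. Exchanging the minimum and maximum, and applying Kantorovich duality to the minimum over $T$, gives
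\begin{equation}\label{eqn:dual}
R=\max\ \EE{\frac1m\sum_{i=1}^m\big(e(X_i,Z_i)-\lambda|U_i-U'_i|\big)\ \Big|\ X_{1:m}}.
\end{equation}
The maximum is over laws of $(Z,U,U')\in V\times\{0,1\}^m\times\{0,1\}^m$ such that $U\mid Z\sim\Bern(Z)$ and $U'\sim\Bern(\mathbf p)$.

These laws form a polytope that depends only on $(V,\mathbf p)$. Choose the first maximizing vertex in a fixed order, and average this choice over relabelings of the points. This gives a measurable, equivariant maximizer, from which we draw $(Z,U,U')$. The tuples $(X_i,Z_i,U_i,U'_i)$ are then exchangeable, and the pairs $(X_i,U'_i)$ are i.i.d.

\paragraph{Step 4: extracting a mimic}
Apply Lemma~\ref{lem:key} with $B=\mathbf 1\{R>\alpha\}$, which is symmetric in $X_{1:m}$. We use the subscript $*$ for the index $t+1$. By~\eqref{eqn:dual} and exchangeability,
\begin{equation}\label{eqn:excess}
\EE{(R-\alpha)_+}=\EE{B\big(e(X_*,Z_*)-\alpha\big)}-\lambda\EE{B|U_*-U'_*|}.
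\end{equation}
Let $\nu_S=\Law(X_*\mid S)$ and $\theta=\sqrt{2N}\tau$. By~\eqref{eqn:key1}, the chain rule, and the inequalities of Pinsker and Jensen,
\begin{equation}\label{eqn:pinsker}
\EE{\dtv(\nu_S,P_X)}\leq\theta,\qquad\mathbb E\big|\EE{U'_*\mid S,X_*}-p(X_*)\big|\leq\theta.
\end{equation}

We now examine the two conditions~\eqref{eqn:Nmimic} for $\mu_S$. Let $\mathcal E$ be the event that the second one fails. Since $Z\in V$, any $N$ of the pairs $(X_i,Z_i)$ satisfy $D_N\leq1/m\leq N^{-1/2}$. On $\mathcal E$, this event has conditional probability one but $\mu_S^{\otimes N}$-probability below $\frac12$, so the divergence in~\eqref{eqn:key2} exceeds $\log2$. Thus $\PP{\mathcal E}\leq2N\tau/\log2\leq3N\tau$.

For the first condition, let $r_S(x)=\EE{Z_*\mid S,X_*=x}$ and $\beta_S=\int|r_S-\pi_P|\,\mathsf dP_X$. Since $(S,X_*)$ is a function of $(X_{1:m},Z_{1:m})$, we have $r_S(X_*)=\EE{U_*\mid S,X_*}$. Also,
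\[\beta_S\leq\int|r_S-p|\,\mathsf d\nu_S+\dtv(\nu_S,P_X)+\Delta+\tau.\]
As $B$ is a function of $S$, Jensen's inequality and~\eqref{eqn:pinsker} give
\begin{equation}\label{eqn:bias}
\EE{B\beta_S}\leq\EE{B|U_*-U'_*|}+2\theta+\Delta+\tau.
\end{equation}

If $\mu_S$ is an $N$-mimic, then $\mu_S(e)\leq\alpha$. If it is not, then $\mathcal E$ occurs or $\lambda\beta_S>1$. In every case,
\[\mu_S(e)\leq\alpha+\mathbf 1_{\mathcal E}+\lambda\beta_S.\]
Moreover, $\EE{e(X_*,Z_*)\mid S}\leq\mu_S(e)+\dtv(\nu_S,P_X)$. Substitute these bounds and~\eqref{eqn:bias} into~\eqref{eqn:excess}. The terms involving $|U_*-U'_*|$ cancel, leaving
\[\EE{(R-\alpha)_+}\leq\theta+3N\tau+\lambda(2\theta+\Delta+\tau)\leq\lambda\Delta+9N\tau.\]
Combining this with~\eqref{eqn:toLP} and~\eqref{eqn:toR}, and taking the infimum over $C$, proves the theorem.

\subsection{Proof of Corollary~\ref{cor:split}}
We use a standard fact from the theory of Young measures, in a form that also covers empirical distributions.

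\begin{lemma}\label{lem:young}
Let $\nu$ be a distribution on a Euclidean space $E$, let $\Zcal$ be a compact metric space, and let $h:E\times\Zcal\to\R$ be bounded, Borel, and continuous in its second argument. There are compact sets $K_1,K_2,\ldots\subseteq E$, depending only on $h$ and $\nu$, with the following property. If $\mu_j\to\mu$ weakly, $\mu$ has first marginal $\nu$, and $\mu_j(K_r\times\Zcal)\to\nu(K_r)$ for every $r$, then $\mu_j(h)\to\mu(h)$.
\end{lemma}
\begin{proof}
The map $x\mapsto h(x,\cdot)$ is Borel into the separable space of continuous functions on $\Zcal$. By Lusin's theorem, it is continuous on a compact set $K_r$ with $\nu(K_r)\geq1-1/r$. By Tietze's theorem, $h$ agrees on $K_r\times\Zcal$ with a continuous function bounded by $\|h\|_\infty$. Hence $\limsup_j|\mu_j(h)-\mu(h)|\leq4\|h\|_\infty/r$ for every $r$.
\end{proof}

Validity and the finite-sample bound in Corollary~\ref{cor:split} follow from Theorem~\ref{thm:upper} by conditioning on the first half of the data. In view of Theorem~\ref{thm:lower}, it remains to show that $\limsup_NL_{\alpha,N}(\Fcal,P)\leq L_\alpha(\Fcal,P)$.

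Let $C$ be feasible for $L_\alpha(\Fcal,P)$ and fix $\eta>0$. Widen $C$ on both sides by an independent $\textnormal{Unif}[0,\eta]$ amount. The new rule misses $z$ with probability
\[e(x,z)=\EE{\min\{1,\dist(z,C(x))/\eta\}}.\]
This function is continuous in $z$, and $\mu(e)\leq\alpha$ for every mimic. We claim that, for large $N$, every $N$-mimic has $\mu(e)\leq\alpha+\eta$.

If not, there are $N_j\to\infty$ and $\mu_j\in\Mcal_{N_j}(P)$ with $\mu_j(e)>\alpha+\eta$. These laws share the marginal $P_X$, so they are tight, and we may assume $\mu_j\to\mu$ weakly. Because the marginal is fixed, Lemma~\ref{lem:young} applies to $\mu_j$ and to all products $\mu_j^{\otimes k}$. It gives $\mu(e)\geq\alpha+\eta$. Applied to $u(x)(z-\pi_P(x))$ for bounded Borel $u$, it gives $\Ep{\mu}{Z\mid X}=\pi_P(X)$. Splitting $N_j$ pairs into disjoint groups of size $k$ shows that
\[\mu_j^{\otimes k}\{D_k\leq N_j^{-1/2}\}\geq2^{-1/\lfloor N_j/k\rfloor}\to1,\]
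so $\mu^{\otimes k}(D_k)=\lim_j\mu_j^{\otimes k}(D_k)=0$. Thus $\mu$ is a mimic with $\mu(e)>\alpha$, a contradiction.

By~\eqref{eqn:repair}, $L_{\alpha,N}(\Fcal,P)\leq\EE{\leb(C(X))}+2\eta+\eta/\alpha$ for large $N$. Since $C$ and $\eta$ were arbitrary, the proof is complete.

\section{Additional proofs: criteria for inference}
The next lemma says that every large-sample pattern of fitted values is interpolable. It applies both when $\Zcal=[0,1]$ and in the setting of Theorem~\ref{thm:general}.

\begin{lemma}\label{lem:lln}
Let $X_1,X_2,\dots$ be i.i.d.\ from $\nu$. Almost surely, the following holds simultaneously for all $n_j\to\infty$ and $z^{(j)}\in\Zcal^{n_j}$ with $D_{n_j}(X_{1:n_j},z^{(j)})\to0$. The empirical distributions $\mu_j$ of $(X_i,z^{(j)}_i)_{i\leq n_j}$ have a subsequence converging weakly to an interpolable law with first marginal $\nu$.
\end{lemma}
\begin{proof}
Let $K_{k,r}$ be the sets given by Lemma~\ref{lem:young} for $D_k$ and $\nu^{\otimes k}$, and let $\nu_n$ be the empirical distribution of $X_{1:n}$. Almost surely, $\nu_n\to\nu$ weakly and $\nu_n^{\otimes k}(K_{k,r})\to\nu^{\otimes k}(K_{k,r})$ for all $k,r$. The latter follows from the strong law for U-statistics, since tuples with repeated indices have total weight at most $k^2/n$.

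On this event, any sequence $\mu_j$ as in the statement is tight. Pass to a subsequence with $\mu_j\to\mu$. Any $k$ pairs from the $j$th list, with or without repeats, have interpolation error at most that of the whole list. So Lemma~\ref{lem:young} gives $\mu^{\otimes k}(D_k)=\lim_j\mu_j^{\otimes k}(D_k)=0$ for every $k$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:criterion}}
\paragraph{(ii) implies (i)} The rule $C(x)=\{\pi_P(x)\}$ shows that $L_\alpha(\Fcal,P)=0$. Apply Corollary~\ref{cor:split} with a universally consistent $\Rcal$.

\paragraph{(i) implies (iii)} Suppose $f,a,b,A$ violate (iii). After shrinking $A$, we may assume $a+\eta\leq f\leq b-\eta$ on $A$ for some $\eta>0$. An uncountable Borel set carries a nonatomic distribution $\nu$. Let $P$ have $P_X=\nu$ and $\pi_P=f$.

An i.i.d.\ sequence from $\nu$ almost surely consists of distinct points of $A$. For each $j$, choose $f_j\in\Fcal$ with $f_j(X_i)<a$ for odd $i\leq2j$ and $f_j(X_i)>b$ for even $i\leq2j$. By Lemma~\ref{lem:lln}, along a subsequence the empirical distributions of $(X_i,f_j(X_i))_{i\leq2j}$ converge to an interpolable $\mu$. Along a further subsequence, the odd and even halves converge to $\mu_-$ and $\mu_+$. Both have first marginal $\nu$, they are supported on $\{z\leq a\}$ and $\{z\geq b\}$ respectively, and $\mu=(\mu_-+\mu_+)/2$.

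At each $x$, mix the conditional laws of $\mu_-$ and $\mu_+$ with the weights that give mean $f(x)$. The resulting joint law is at most $2\mu$, so it is interpolable. It is thus a mimic with $|Z-f(X)|\geq\eta$ almost surely. A feasible rule covers both this $Z$ and the trivial mimic $f(X)$ with probability at least $1-2\alpha$. Hence $L_\alpha(\Fcal,P)\geq(1-2\alpha)\eta>0$, and (i) fails by Theorem~\ref{thm:lower}.

\paragraph{(iii) implies (ii)} We use the following theorem of \citet{mycielski}. Let $\nu$ be a nonatomic distribution on a Borel set $A_0$, and for each $k\geq1$ let $H_k\subseteq A_0^k$ be $\nu^{\otimes k}$-null. Then there is an uncountable Borel set $A\subseteq A_0$ such that no tuple of distinct points of $A$ lies in any $H_k$. (The case of Lebesgue measure gives this form through the measure isomorphism theorem; see \citealp[Theorem 17.41]{kechris}.)

Suppose $\pi_P=f\in\Fcal$ and $P$ has a nontrivial mimic, with conditional laws $\kappa_x=\Law(Z\mid X=x)$. If $\kappa_x$ has mean $f(x)$ and is not a point mass, there are rational $a,b$ such that
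\[a<f(x)<b,\qquad\kappa_x([0,a))>0,\qquad\kappa_x((b,1])>0.\]
By countability, one pair $(a,b)$ works on a Borel set $A_0$ with $P_X(A_0)>0$.

For almost every $x_{1:k}\in A_0^k$, we have $D_k(x_{1:k},z_{1:k})=0$ for $\bigotimes_i\kappa_{x_i}$-almost every $z_{1:k}$. Each of the $2^k$ patterns of inequalities $z_i<a$ or $z_i>b$ has positive probability. These inequalities are strict, so each pattern is realized at $x_{1:k}$ by a member of $\Fcal$. Let $H_k$ be the null set of tuples for which this fails. Every pair $(x,x)$ lies in $H_2$, so $P_X$ has no atom in $A_0$. Mycielski's theorem, applied to $P_X$ conditioned on $A_0$, now gives an uncountable Borel set $A\subseteq A_0$ shattered at levels $a<b$. This contradicts (iii).

\subsection{Proof of Theorem~\ref{thm:general}}
\paragraph{Part (a)} Let $\widehat\Psi_n$ be valid and let $\mu$ be a mimic. Draw a list of $N\geq n$ pairs $(X^{(j)},Z^{(j)})$ i.i.d.\ from $\mu$, and let $\bar g_N$ be the average of $g$ over the list. Almost surely there is $f\in\Fcal$ such that, for all $j$,
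\[\dtv\big(f(X^{(j)}),Z^{(j)}\big)\leq1/N,\qquad\big|g(X^{(j)},f(X^{(j)}))-g(X^{(j)},Z^{(j)})\big|\leq1/N.\]
For infinite $\Ycal$, this holds by exact interpolation. For finite $\Ycal$, it holds because $g$ and total variation distance are continuous on $\Zcal$.

Apply validity to the distribution that draws $X$ uniformly from the list and $Y\sim f(X)$. Its target is within $1/N$ of $\bar g_N$. Make changes 1 and 2 from the proof of Theorem~\ref{thm:prediction}, and average over the list. The data are then i.i.d.\ from $P$, and
\[\PP{\dist(\bar g_N,\widehat\Psi_n)\leq1/N}\geq1-\alpha-(n+n^2)/N.\]
Since $\bar g_N\to\mu(g)$ in probability, $\mathbb P_P\{\dist(\mu(g),\widehat\Psi_n)\leq\eta\}\geq1-\alpha$ for every $\eta>0$. The set $\widehat\Psi_n$ is closed, so the claim follows.

\paragraph{Part (b)} Choose continuous functions $u_1,u_2,\ldots:\R^d\times\Ycal\to[0,1]$ whose integrals determine a distribution. The functions $\bar u_k(x,z)=\int u_k(x,y)\,z(\mathsf dy)$ are bounded and continuous. Let $\Zcal_0$ be a countable dense subset of $\Zcal$, and let $\eps_n=\sqrt{2\log(2(n+1)/\alpha)/n}$. Call $z\in\Zcal_0^n$ \emph{admissible} if
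\[D_n(X_{1:n},z)\leq\frac1n\quad\textnormal{and}\quad\max_{k\leq n}\Big|\frac1n\sum_{i=1}^n\big(u_k(X_i,Y_i)-\bar u_k(X_i,z_i)\big)\Big|\leq2\eps_n.\]
Let $\widehat\Psi_n$ be the closure of the set of numbers within $2\eps_n$ of $\frac1n\sum_ig(X_i,z_i)$ for some admissible $z$.

Suppose $P$ has conditional law $f\in\Fcal$, and take $z_i=f(X_i)$. By Hoeffding's inequality and a union bound, with probability at least $1-\alpha$ the displayed maximum is at most $\eps_n$ and the average of $g$ is within $\eps_n$ of $\psi(P)$. On this event, every sufficiently close vector in $\Zcal_0^n$ is admissible and places $\psi(P)$ in $\widehat\Psi_n$. This proves validity.

Now let $P$ be arbitrary. Work on the almost sure event where Lemma~\ref{lem:lln} holds and the strong law holds for every $u_k$ and for the sets that Lemma~\ref{lem:young} assigns to $g$ and $P_X$. Suppose that $s_j\in\widehat\Psi_{n_j}$ lie outside an open set containing $\Psi(P)$, with $n_j\to\infty$. Choose admissible vectors whose empirical distributions satisfy $|s_j-\mu_j(g)|\leq3\eps_{n_j}$. Along a subsequence, $\mu_j$ converges to an interpolable $\mu$. Admissibility gives $\mu(\bar u_k)=P(u_k)$ for all $k$, so $\mu$ is a mimic. By Lemma~\ref{lem:young}, $s_j\to\mu(g)\in\Psi(P)$ along this subsequence, a contradiction.

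\paragraph{Part (c)} Take $g\equiv0$. A level-$\alpha$ test gives a valid confidence set, equal to $\emptyset$ if the test rejects and $\{0\}$ otherwise. If $P$ has a mimic, part (a) bounds the power by $\alpha$. Conversely, rejecting when the set in part (b) is empty gives a level-$\alpha$ test. If $P$ has no mimic, then $\Psi(P)=\emptyset$, so this test almost surely rejects for all large $n$.

\end{document}
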